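# A matrix identity for the invariant Hilbert schemes of classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Terpereau's theorem that the invariant Hilbert schemes of the classical representations of $SL_n$, $GL_1$, $GL_2$, $O_1$, $O_2$, $Sp_2$ and $Sp_4$ are smooth, together with their description as blow-ups. We write down the universal family and prove its universality with a matrix identity valid over any base ring. No Borel-fixed points, tangent spaces or machine computations are needed. A final section proves by hand his complementary theorem that the scheme is singular for $GL_3$, $O_3$ and $SO_3$.

## 1. Statements and previous work

Let $k$ be algebraically closed of characteristic zero, $V=k^n$, and $p,q\ge1$. Consider the following representations $W$ and their quotient maps $\nu:W\to X=W/\!/G$.

- For $G=GL_n$, $W$ consists of pairs $(A,B)$ of matrices of sizes $n\times p$ and $q\times n$. The action is $(gA,Bg^{-1})$, and $\nu=BA$.
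- For $G=O_n$ or $Sp_n$, with Gram matrix $J=\epsilon J^t$, $W$ consists of the matrices $A$. We put $q=p$ and $B=A^tJ$. Again $\nu=BA$.
- For $G=SL_n$, $W$ consists of the matrices $A$, and $\nu=\Lambda^nA$. We put $q=p$, and there is no $B$.

Thus $X$ is the variety of arbitrary, symmetric or skew matrices of rank at most $n$, or the cone over a Grassmannian.

For a $G$-stable closed subscheme $Z\subset\operatorname{Spec}R\times W$ and a finite-dimensional $G$-module $M$, let
$$\operatorname{Cov}(Z,M)=(\mathcal O(Z)\otimes M)^G$$
be the $R$-module of equivariant maps $Z\to M$. Let $h(M)$ be its dimension when $Z$ is a general fibre of $\nu$. If $p,q\ge n$, that fibre is a free orbit, so $h(M)=\dim M$.

Call $Z$ a *family* if every $\operatorname{Cov}(Z,M)$ is locally free of rank $h(M)$. Families are represented by the invariant Hilbert scheme $\mathcal H$ ([AB]; [Br, Theorem 2.11]). Since $h(k)=1$, the invariant functions on a family are the elements of $R$. This defines the Hilbert–Chow morphism $\gamma:\mathcal H\to X$.

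**Theorem 1.** *Let $G$ be $SL_n$, $GL_1$, $GL_2$, $O_1$, $O_2$, $Sp_2$ or $Sp_4$. For all $p,q$, the scheme $\mathcal H$ is a smooth irreducible variety and $\gamma$ is a resolution of singularities. More precisely, as a scheme over $X$:*

*(a) If $G=SL_n$ $(n\ge2)$, $GL_1$, $O_1$ or $Sp_2$, and $p,q\ge n$, then $\mathcal H=\operatorname{Bl}_0X$.*

*(b) If $G=GL_2$, $O_2$ or $Sp_4$, and $p,q\ge n$, then $\mathcal H$ is the blow-up of $\operatorname{Bl}_0X$ along the strict transform of $X'=\{\operatorname{rank}\le n/2\}$. For $p=q=n$ this is $\operatorname{Bl}_0X$.*

*(c) If $G=GL_2$, $\min(p,q)=1$ and $\max(p,q)\ge3$, then $\mathcal H=\operatorname{Bl}_0X$.*

*(d) In the remaining cases $\nu$ is flat and $\mathcal H=X$.*

**Theorem 2.** *The scheme $\mathcal H$ is singular for $GL_3$ with $p,q\ge3$, for $O_3$ with $p\ge3$, and for $SO_3$ acting on $V^3$. In each case the main component meets another irreducible component.*

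### Previous work

Theorem 1 is Terpereau's main theorem: Théorème A of [T1], with the explicit descriptions given there and in [T2]. The only earlier proof I know is his. It reduces to square matrices and then treats each group in (b) separately. It classifies the Borel-fixed ideals, computes the tangent space from syzygies, and identifies $\mathcal H$ by Zariski's main theorem. In [T1] the syzygies, and for $Sp_4$ also a Hilbert function, are obtained with Macaulay2.

The singularity statement in Theorem 2 is Théorème B of [T1]. Reducibility is due to Lehn and Terpereau [LT], who obtain finer information. Both proofs use a computer.

### What is new

The new step in Theorem 1 is the implication
$$ACB=cI\quad\Longrightarrow\quad C(BA)=(BA)C=cI,$$
which holds on every family, including those over nonreduced bases. It maps the whole scheme $\mathcal H$ to the blow-up before anything is known about $\mathcal H$, and it does so for the three groups at once. Smoothness then follows from the description.

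Part (c) falls within the wording of Théorème A, but [T1, §2.1.2] treats only the main component in that case. It is absent from the main theorem of [T2], and must be added to the list of smooth cases conjectured there. Our proof of Theorem 2 is also new, and is not used for Theorem 1.

We reuse some ideas, with proofs included. Mapping $\mathcal H$ to Grassmannians by covariants is due to Becker [Be]. The reduction in §3, the line $[C]$ in §4.2 and the graph argument in §4.4 are Terpereau's. For $GL_2$ and $O_2$, the count in §4.3 is the one he makes at his fixed point.

## 2. Two tools

By complete reducibility, covariants commute with base change and restrict surjectively to closed $G$-subschemes. Each $\operatorname{Cov}(W,M)$ is a finite $k[W]^G$-module.

The **first fundamental theorem** [W, Pr] says that the invariants of vectors and covectors are generated by the pairings for $GL_n$, by the values of the form for $O_n$ and $Sp_n$, and by pairings and determinants for $SL_n$. A tensor-valued covariant is an invariant that is multilinear in some extra vectors and covectors. This gives:

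> **(F)** For $GL_n$, $O_n$ and $Sp_n$, tensor-valued covariants are generated over $k[W]^G$ by tensor products, in any order, of columns of $A$, rows of $B$ and invariant 2-tensors. In particular, those with values in $V$, $V^*$ and $\operatorname{End}V$ are generated respectively by the columns of $A$, by the rows of $B$, and by $I$ and the products $ACB$ with $C$ constant. The statement about $V$ also holds for $SL_n$, $n\ge2$.

The second tool recognizes the universal family.

**Lemma 1.** *Let $Y\to X$ be a birational morphism of irreducible varieties. Let $\mathcal U\subset Y\times_XW$ be a $G$-stable closed subscheme whose general fibre is the corresponding fibre of $\nu$. Suppose that*

*(i) $\dim\operatorname{Cov}(\mathcal U_y,M)\le h(M)$ for all $y\in Y(k)$ and all simple $M$;*

*(ii) there is an $X$-morphism $f:\mathcal H\to Y$ such that $f^*\mathcal U$ contains the universal family.*

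*Then $f$ is an isomorphism and $\mathcal U$ is the universal family.*

*Proof.* The coherent sheaf $\operatorname{Cov}(\mathcal U,M)$ has generic rank $h(M)$. By (i) and semicontinuity its fibre dimension is constant, so it is locally free because $Y$ is reduced. Hence $\mathcal U$ defines an $X$-morphism $g:Y\to\mathcal H$.

On covariants, the inclusion in (ii) induces surjections between locally free sheaves of equal rank. The inclusion is therefore an equality, which means $gf=\mathrm{id}$. Finally, $fg$ is an $X$-endomorphism of $Y$. It is the identity on a dense open set, hence everywhere. ∎

Condition (i) is automatic if $\mathcal U$ is flat over $Y$.

## 3. Square matrices, and the proof of (a)

Assume $p,q\ge n$ and $G\ne SL_1$. Let $\Gamma$ be the Grassmannian of $n$-dimensional quotients $E$ of $k^p$. For $GL_n$, take instead its product with the Grassmannian of $n$-dimensional subspaces $F\subset k^q$. For $O_n$ and $Sp_n$, put $F=E^*$.

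Let $\mathcal W\subset\Gamma\times W$ be the vector bundle on which $A$ factors through $E$ and $B$ takes values in $F$. The map $\nu$ sends it to the vector bundle $\mathcal Q\subset\Gamma\times X$ given by
$$\mathcal Q=\Lambda^nE^*,\quad \operatorname{Hom}(E,F),\quad S^2E^*,\quad \Lambda^2E^*$$
for $SL_n$, $GL_n$, $O_n$, $Sp_n$ respectively. Locally on $\Gamma$, the map $\mathcal W\to\mathcal Q$ is the product of the base with the quotient map for $p=q=n$. The projection $\mathcal Q\to X$ is birational, since a general point of $X$ determines $E$ and $F$.

Let $Z$ be a family over $R$. By (F), the columns of $A$ present $\operatorname{Cov}(Z,V)$ as a rank $n$ quotient $E$ of $R^p$. Likewise, the rows of $B$ present $\operatorname{Cov}(Z,V^*)$ as a rank $n$ quotient $F^*$ of $R^q$. This is an $R$-point of $\Gamma$, and $Z$ lies in the pullback of $\mathcal W$. Since invariant functions on $Z$ belong to $R$, we obtain an $X$-morphism $\mathcal H\to\mathcal Q$, and the universal family lies in $\mathcal H\times_{\mathcal Q}\mathcal W$.

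In local bases of $E$ and $F$, the matrices $A$ and $B$ are square. By construction,

> **(∗)** the columns of $A$ are $R$-linearly independent on $Z$, and so are the rows of $B$.

**Proof of (a).** Here $\mathcal Q$ is a line bundle. The map $\mathcal W\to\mathcal Q$ is flat, because a nonconstant polynomial is flat as a map to $\mathbb A^1$. Lemma 1, with $Y=\mathcal Q$ and $\mathcal U=\mathcal W$, gives $\mathcal H=\mathcal Q$. The Plücker, Segre or Veronese embedding identifies $\Gamma$ with $\mathbb P(X)$, and $\mathcal Q$ with $\mathcal O(-1)=\operatorname{Bl}_0X$. ∎

## 4. Proof of (b)

### 4.1. The family

For $G=GL_2$, $O_2$, $Sp_4$, let $Q$ be the space of $n\times n$ matrices that are respectively arbitrary, symmetric, skew. It has a *linear* involution $C\mapsto C^\#$, given on invertible matrices by
$$C^\#=\det(C)\,C^{-1}\quad(n=2),\qquad C^\#=\operatorname{Pf}(C)\,C^{-1}\quad(n=4).$$
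Regard $C$ as a map $F\to E$. Then $ACB\in\operatorname{End}V$ and the line $kC^\#\subset\mathcal Q$ do not depend on the bases of $E$ and $F$.

Let $Y$ be the total space of $\mathcal O(-1)$ on $\mathbb P(\mathcal Q)$, that is, the blow-up of the zero section of $\mathcal Q$:
$$Y=\{(E,F,N,[C]) : N\in kC^\#\}.$$
It is smooth, irreducible and birational over $X$. Define $\mathcal U\subset Y\times_\Gamma\mathcal W$ by the equations
$$\boxed{\,BA=N,\qquad ACB\ \text{is a scalar matrix}.\,}$$
If $N$ is invertible, then $C$ is proportional to $N^{-1}=A^{-1}B^{-1}$, so the second condition follows from the first. Thus $\mathcal U$ has the right general fibre. We check the two conditions of Lemma 1.

### 4.2. Every family satisfies these equations

**Lemma 2.** *Let $R$ be a local $k$-algebra, and let $C,N\in Q\otimes R$, where some entry of $C$ is a unit. If $CN=NC=cI$ with $c\in R$, then $N\in RC^\#$.*

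*Proof.* Put $j=1$ if $n=2$, and $j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ if $n=4$. After changing bases and scaling, we may assume $C=\operatorname{diag}(j,sj)$ with $s\in R$.

The first block row of $CN=cI$ and the first block column of $NC=cI$ give $N=\operatorname{diag}(cj^{-1},N')$. The block $N'$ is a scalar or a skew $2\times2$ matrix, so $N'=tj^{-1}$ for some $t\in R$. Then $c=st$, and
$$N=t\operatorname{diag}(sj^{-1},j^{-1})=tC^\#.\qquad∎$$

Let $M_0$ be the module of traceless endomorphisms of $V$, required to be self-adjoint for $O_2$ and $Sp_4$. Then $\dim M_0=\dim Q-1$. For $O_2$ and $Sp_4$, the adjoint of $ACB$ is $\epsilon AC^tB$. So by (F), on any family $Z$ the map
$$Q\otimes R\longrightarrow\operatorname{Cov}(Z,M_0),\qquad C\longmapsto\text{traceless part of }ACB,$$
written in local bases of $E$ and $F$, is surjective. Its target has rank $\dim Q-1$, so its kernel is a line subbundle $[C]$.

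Work over a local ring $R$ of $\mathcal H$, and let $C$ generate the kernel. On $Z$ we have $ACB=cI$ and $BA=N$. The function $c$ and the entries of $N$ are invariant, so they lie in $R$. Therefore
$$A(CN-cI)=(ACB-cI)A=0,\qquad (NC-cI)B=B(ACB-cI)=0.$$
By (∗), $CN=NC=cI$. By Lemma 2, $N\in RC^\#$. Hence $(E,F,N,[C])$ defines a morphism $f:\mathcal H\to Y$, and $f^*\mathcal U$ contains the universal family. This proves (ii).

### 4.3. The multiplicities

We use Weyl's traceless tensors. Let $\theta\in(V^*)^{\otimes r}\otimes V^{\otimes s}$ generate a simple module $M_\theta$. Suppose that all its contractions vanish, including those by the form for $O_n$ and $Sp_n$. Let $P_\theta\subset k[W]$ be spanned by the values of $\theta$ on $r$ columns of $A$ and $s$ rows of $B$, repetitions allowed.

**Lemma 3.** *Let $G=GL_n$, $O_n$ or $Sp_n$, and let $Z$ be a $G$-stable closed subscheme of a fibre of $\nu$. Evaluation at $\theta$ identifies $\operatorname{Hom}^G(M_\theta,k[Z])$ with the image of $P_\theta$ in $k[Z]$.*

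*Proof.* Evaluation is injective because $\theta$ generates $M_\theta$. Every equivariant map $M_\theta\to k[Z]$ extends to the whole tensor space and lifts to $k[W]$, where (F) describes all such maps. The generators in (F) that contain an invariant 2-tensor kill $\theta$. The values of the others at $\theta$ span $P_\theta$. Finally, invariants are constant on $Z$. ∎

Let $Z$ be a fibre of $\mathcal U$. We may take $A$ and $B$ square. Choose independent covectors $\xi,\eta$ and a nonzero vector $v$ with $\xi(v)=0$, as follows.

- For $GL_2$ there is no further condition. Complete $v$ to a basis $v,w$.
- For $O_2$, take $\xi$ isotropic and $v=J^{-1}\xi^t$.
- For $Sp_4$, let $\xi,\eta$ span a Lagrangian plane, and take $v=J^{-1}\eta^t$.

Put $x=\xi A$ and $y=(Bv)^t$. Thus $y=x$ for $O_2$, and $y=\eta A$ for $Sp_4$. The polynomial
$$\rho=\xi ACBv=\sum C_{ij}x_iy_j$$
is nonzero because $C\neq0$. It vanishes on $Z$ because $ACB$ is scalar there. By Lemma 3, the multiplicity of $M_\theta$ in $k[Z]$ is at most the dimension of $P_\theta$ modulo multiples of $\rho$. We now run through all simple modules. Powers of tensors are tensor powers.

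**$GL_2$.** For $\theta=\xi^a\otimes v^b$, the space $P_\theta$ consists of the forms of bidegree $(a,b)$ in $(x,y)$. The bound is
$$(a+1)(b+1)-ab=a+b+1=\dim M_\theta.$$
The other simple modules have $\theta=\xi^a\otimes(\xi\wedge\eta)^b$ or $v^a\otimes(v\wedge w)^b$. Then $P_\theta$ is $k[x]_a(\det A)^b$ or $k[y]_a(\det B)^b$, of dimension $a+1=\dim M_\theta$.

**$O_2$.** For $\theta=\xi^a$ with $a\ge1$, we have $P_\theta=k[x]_a$. The bound is $(a+1)-(a-1)=2=\dim M_\theta$. The two characters have $\theta=1$ and $\xi\wedge\eta$, with $P_\theta=k$ and $k\det A$.

**$Sp_4$.** Here $\theta=\xi^a\otimes(\xi\wedge\eta)^b$. The space $P_\theta$ is spanned by products of $a$ entries of $x$ and $b$ minors $x_iy_j-x_jy_i$. This is the standard model of the simple $GL_4$-module of highest weight $(a+b,b,0,0)$ [Fu, Chapter 8]. By Weyl's dimension formula, its dimension is
$$d(a,b)=\tfrac1{12}(a+1)(b+1)(b+2)(a+b+2)(a+b+3).$$
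As $\rho$ is a linear combination of the minors, the bound is
$$d(a,b)-d(a,b-1)=\tfrac16(a+1)(b+1)(a+b+2)(a+2b+3).$$
This is Weyl's formula for $\dim M_\theta$.

So (i) holds. Lemma 1 gives $\mathcal H=Y$, with universal family $\mathcal U$.

### 4.4. The two blow-ups

The variety $\mathbb P(\mathcal Q)\subset\mathbb P(X)\times\Gamma$ is the closure of the graph of the rational map $N\mapsto(E,F)$. Embed $\Gamma$ by Plücker coordinates, followed by the Segre map for $GL_2$ and the second Veronese map for $O_2$. The rational map is then given by the $2\times2$ minors of $N$ if $n=2$, and by its $4\times4$ Pfaffians if $n=4$.

These quadrics generate the ideal of $X'$, which is the cone over a Segre, Veronese or Grassmann variety. Hence $\mathbb P(\mathcal Q)=\operatorname{Bl}_{\mathbb P(X')}\mathbb P(X)$.

Now $Y$ is the pullback of $\mathbb P(\mathcal Q)$ along the line bundle $\operatorname{Bl}_0X\to\mathbb P(X)$, and the preimage of $\mathbb P(X')$ is the strict transform of $X'$. Blowing up commutes with flat base change, so $Y$ is the stated blow-up. If $p=q=n$, then $\Gamma$ is a point and $Y=\operatorname{Bl}_0X$. This proves (b). ∎

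Parts (a) and (b) contain the whole main theorem of [T2].

## 5. Fewer than $n$ vectors or covectors

**Proof of (d).** With two exceptions, $\nu$ is the identity, a map to a point, or a single nonconstant polynomial. The exceptions are:

- $GL_2$ with $\{p,q\}=\{1,2\}$. Here $X=k^2$ and $\dim\nu^{-1}(0)=4=6-2$.
- $Sp_4$ with $p=3$. Here $X=k^3$, and $\nu^{-1}(0)$ consists of the triples lying in a Lagrangian plane. Its dimension is at most $3+6=12-3$.

In both, $\nu$ is given by a homogeneous regular sequence. So $\nu$ is flat in every case, and Lemma 1 applies with $Y=X$ and $\mathcal U=W$. ∎

**Proof of (c).** By symmetry assume $p=1$ and $q\ge3$, so that $X=k^q$. Let $b_i$ be the rows of $B$, and let $\Delta\in\Lambda^2k^q$ be the wedge product of its two columns. Write $A^\perp=\det(A,\cdot)\in V^*$. Note that $BA\wedge\Delta=0$.

Over $Y=\operatorname{Bl}_0X=\{(N,[\ell]):N\in k\ell\}$, define $\mathcal U$ by
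$$BA=N,\qquad\ell\wedge\Delta=0.$$
The second equation follows from the first when $N\ne0$.

*Condition (i).* Locally on $\mathbb P^{q-1}$, a change of basis gives $\ell=e_1$ and $N=te_1$. The equations then say that $b_1A=t$ and that the $2\times2$ minors of the rows $A^\perp,b_2,\dots,b_q$ vanish. They define an integral scheme on which $t$ is nonconstant. So $\mathcal U$ is flat.

*Condition (ii).* On the fibre $N=e_1$ we have $b_1A=1$ and $b_i=z_iA^\perp$ for $i\ge2$. This fibre is $SL_2\times k^{q-1}$. Its $SL_2$-invariants are $k[z]$, and its $V^*$-valued $SL_2$-covariants are $k[z]b_1\oplus k[z]A^\perp$. Grading by the centre of $GL_2$ gives
$$h(\det{}^{-1})=q-1,\qquad h(\det{}^{-2})=\tbinom q2,\qquad h(V^*\otimes\det{}^{-1})=q-1+\tbinom q2.$$

Let $Z$ be a family over a local ring $R$. By (F), these three modules of covariants are generated by the $\Delta_{ij}$, by their pairwise products, and by the $b_i\Delta_{jl}$. Take a basis $\zeta_1,\dots,\zeta_{q-1}$ of the first. By rank, the $\zeta_i\zeta_j$ with $i\le j$ form a basis of the second.

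Write $\Delta=\sum\zeta_i\omega_i$. The $\omega_i$ form a basis of a direct summand $L\subset\Lambda^2R^q$, and $\Delta\wedge\Delta=0$ gives $L\wedge L=0$. We claim that $L=e_1\wedge R^q$ in a suitable basis.

Put $e_{ij}=e_i\wedge e_j$. By the Plücker relations we may assume $\omega_1=e_{12}$. Modulo $e_{12}$, the element $\omega_2$ lies in $\langle e_1,e_2\rangle\wedge\langle e_3,\dots,e_q\rangle$. Its matrix has a unit entry and vanishing $2\times2$ minors. After a change of basis, therefore, $e_{12},e_{13}\in L$.

Modulo these two, every element of $L$ has the form $e_1\wedge u+c\,e_{23}$ with $u\in\langle e_4,\dots,e_q\rangle$. Any two such elements, possibly equal, satisfy $cu'+c'u=0$.

Suppose some $c$ is a unit. Then all $u$ vanish, so $L=\langle e_{12},e_{13},e_{23}\rangle$, $q=4$ and $\Delta_{i4}=0$. The identities
$$b_i\Delta_{jl}+b_j\Delta_{li}+b_l\Delta_{ij}=0$$
give $b_4\Delta=0$ and eliminate one of the nine remaining products. A free module of rank $9$ would then have $8$ generators, which is impossible.

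So no $c$ is a unit. The map $L/\langle e_{12},e_{13}\rangle\to\langle e_4,\dots,e_q\rangle$ given by $u$ is then injective modulo the maximal ideal, hence bijective. Taking $u=u'=e_i$ shows that all $c$ vanish. This proves the claim.

Since $q\ge3$, it follows that $\{u:u\wedge L=0\}$ is a line subbundle $[\ell]$ on $\mathcal H$. It contains $N$ because $N\wedge\Delta=0$, and $\ell\wedge\Delta=0$ on $Z$. Thus (ii) holds, and Lemma 1 finishes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

For $GL_3$ and $O_3$, §3 shows that $\mathcal H\to\Gamma$ is locally trivial, with fibre the Hilbert scheme for $p=q=3$. So assume $p=q=3$, and take $J=I$.

The main component $\mathcal H^{\rm main}$ is the closure of the set of fibres of $\nu$ with $N=BA$ invertible. It suffices to find a connected subset of $\mathcal H$ that meets $\mathcal H^{\rm main}$ without lying in it. The limits below exist because $\gamma$ is proper [Br, Proposition 3.12].

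For $GL_3$ and $O_3$ we use two observations.

First, $\dim M_0=\dim Q-1$ still holds. As in §4.2, we get a morphism $Z\mapsto[C]$, characterized by $ACB$ being scalar on $Z$. For invertible $N$ we have $[C]=[N^{-1}]$. Hence the limit $Z_0\in\mathcal H^{\rm main}$ of the fibres over $\operatorname{diag}(\tau^2,\tau,\tau)$, as $\tau\to0$, has $N=0$ and $C=\operatorname{diag}(1,0,0)$.

Second, let $\mathcal R$ be the coordinate ring of the scheme $\nu^{-1}(0)$. The proof of Lemma 3 shows that $M_\theta$ does not occur in $k[W]$ below degree $r+s$. So $P_\theta$ injects into $\mathcal R$, and is the multiplicity space of $M_\theta$ there.

### 6.1. The group $GL_3$

The simple module of highest weight $\lambda$ is generated by a traceless tensor of degree $\sum|\lambda_i|$, so it occurs in $\mathcal R$ only in that degree. Multiplication by a linear form raises the degree and changes one $\lambda_i$ by $\pm1$. It therefore cannot lower $|\lambda_2|$. Split
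$$\mathcal R=\mathcal R_-\oplus\mathcal R_0\oplus\mathcal R_+$$
according to the sign of $\lambda_2$. Then $\mathcal R_-$ and $\mathcal R_+$ are ideals.

The ideal $\mathfrak a\subset\mathcal R$ of a point of $\gamma^{-1}(0)$ splits in the same way, and $\mathfrak a_0$ depends only on $[C]$. Indeed, for $\theta=\xi^a\otimes v^b$ the multiples of $\rho$ already have codimension
$$\tbinom{a+2}2\tbinom{b+2}2-\tbinom{a+1}2\tbinom{b+1}2=\tfrac12(a+1)(b+1)(a+b+2)=\dim M_\theta$$
in $P_\theta$.

For $z\in k^*$, let $\mathfrak a^z$ define the image of $Z_0$ under multiplication of the third column of $A$ by $z$. This is the limit of the fibres over $\operatorname{diag}(\tau^2,\tau,z\tau)$, and $[C]$ does not depend on $z$. Hence
$$\mathfrak b^z=\mathfrak a^1_-\oplus\mathfrak a^1_0\oplus\mathfrak a^z_+$$
is an ideal. These ideals form a connected curve in $\mathcal H$ through $Z_0$.

To see that the curve leaves $\mathcal H^{\rm main}$, put
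$$K_+=\{D: AD\operatorname{adj}(B)^t\text{ is skew on }Z\},\qquad K_-=\{D:B^tD\operatorname{adj}(A)\text{ is skew on }Z\}.$$
By (F), the symmetric parts of these products generate the covariants with values in $S^2V\otimes\det^{-1}$ and in its dual. So $K_\pm$ are rank $3$ subbundles of the trivial bundle of $3\times3$ matrices on $\mathcal H$. On $\gamma^{-1}(0)$, the space $K_\pm$ depends only on $\mathfrak a_\pm$.

For invertible $N$ we have $B^{-1}=AN^{-1}$ and $A^{-1}=N^{-1}B$. Thus $K_+=\{\Sigma N^t\}$ and $K_-=\{\Sigma'N\}$, with $\Sigma,\Sigma'$ skew. A product $\Sigma(N^t\Sigma'N)$ of two skew $3\times3$ matrices is a scalar plus a matrix of rank at most one. So throughout $\mathcal H^{\rm main}$, every product $D_+D_-$ with $D_\pm\in K_\pm$ has a repeated eigenvalue.

Let $\Sigma=0\oplus\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Taking limits of $\Sigma N/\tau$ shows that at $\mathfrak b^z$ we have $\Sigma\operatorname{diag}(0,1,z)\in K_+$ and $\Sigma\in K_-$. Their product has eigenvalues $0,-z,-1$. Hence $\mathfrak b^z\notin\mathcal H^{\rm main}$ for $z\ne1$. ∎

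### 6.2. The group $O_3$

Take independent covectors $\xi,\eta$ with $\xi$ isotropic and orthogonal to $\eta$. Put $x=\xi A$, $m=x\times(\eta A)$ and $S=k[x]$. The simple modules and their multiplicity spaces in $\mathcal R$ are as follows.

| $\theta$ | $\dim M_\theta$ | $P_\theta$ | degree |
|---|---|---|---|
| $\xi^a$, $a\ge0$ | $2a+1$ | $S_a$ | $a$ |
| $\xi^{a-1}\otimes(\xi\wedge\eta)$, $a\ge1$ | $2a+1$ | $\Omega_a=\sum_i S_{a-1}m_i$ | $a+1$ |
| $\det$ | $1$ | $k\det A$ | $3$ |

The $S$-module $\Omega=\bigoplus\Omega_a$ has the single Koszul relation $\sum x_im_i=0$.

Let $\mathcal F\subset\mathcal H$ be the set where $N=0$ and $C=\operatorname{diag}(1,0,0)$. It contains $Z_0$. Its points correspond to ideals in the quotient of $\mathcal R$ by all terms of degree at least $2$ in the first column of $A$.

In that quotient, the first and third rows of the table already have the required multiplicities. The module $\Omega$ becomes free over $S'=k[x_2,x_3]$ with basis $m_1,m_2,m_3$, and
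$$x_1m_2=x_1m_3=0,\qquad x_1m_1=-x_2m_2-x_3m_3.$$
Its $a$-th piece has dimension $3a$, which must be cut to $2a+1$. So a point of $\mathcal F$ kills exactly $S'\omega$ for some nonzero $\omega$ in the second piece. As $x_1^2=0$, stability under $x_1$ means $x_1\omega=0$, that is,
$$\omega\in S'_1m_2\oplus S'_1m_3.$$

Conversely, every such $\omega$ defines an ideal. Indeed, by the table and the Clebsch–Gordan rule, linear forms send a summand of type $\Omega_a$, $a\ge2$, only to type $\Omega_{a+1}$. That part is generated by products of highest weight vectors. Hence $\mathcal F$ is the image of a $\mathbb P^3$, and is connected.

Identify traceless matrices with $\Omega_2$ by $D\mapsto\sum D_{ij}x_im_j$. This polynomial is a fixed nonzero multiple of $\xi AD\operatorname{adj}(A)\xi^t$, since $\xi\times\eta$ is proportional to $\xi$. The elements vanishing on $Z$ therefore form the rank $3$ subbundle
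$$K=\{D\text{ traceless}:AD\operatorname{adj}(A)\text{ is skew on }Z\}.$$
For invertible $N$, we have $K=\{\Sigma N:\Sigma\text{ skew}\}$. So $K$ consists of singular matrices throughout $\mathcal H^{\rm main}$. But at the point $\omega=x_1m_1$ of $\mathcal F$, it contains $\operatorname{diag}(2,-1,-1)$. ∎

### 6.3. The group $SO_3$

By the table, the ring $k[W]/(A^tA,\operatorname{adj}A)$ has only the simple module of dimension $2a+1$ in degree $a$, with multiplicity space $S_a$. Products of simple summands are again generated by products of highest weight vectors. So its $G$-stable ideals correspond to the graded ideals of $S$. Those with Hilbert function $2a+1$ are exactly the ideals of conics. They give a $\mathbb P^5$ in $\mathcal H$.

Let $\mathcal H^\circ$ be the open set where the columns $a_1,a_2,a_3$ of $A$ form a basis of $\operatorname{Cov}(Z,V)$. There we can write
$$\operatorname{adj}(A)^t=A\Phi$$
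for a matrix $\Phi$ of regular functions on $\mathcal H^\circ$. On the rescaled subscheme $\tau Z$ this becomes $\operatorname{adj}(A)^t=\tau A\Phi(Z)$. Thus $\lim_{\tau\to0}\tau Z$ lies in the $\mathbb P^5$.

For invertible $N$, the identity $AN^{-1}A^t=I$ shows that the limit is the conic with matrix $N^{-1}$. Hence the whole $\mathbb P^5$ lies in $\mathcal H^{\rm main}$. Also $\Phi=\det(A)N^{-1}$ for invertible $N$, so $\Phi$ is symmetric on $\mathcal H^\circ\cap\mathcal H^{\rm main}$. It remains to find $Z\in\mathcal H^\circ$ with $\Phi$ not symmetric. The closure of $\{\tau Z\}$ will then be the required connected set.

In $(V,\times)\cong\mathfrak{sl}_2$, choose nonzero $u_0,u_1$ with $u_0\times u_1=u_1$. The orbit of $u_0$ is closed, and its stabilizer is a maximal torus $T$, acting on $u_1$ with weight one. Put
$$Z=G\cdot\{(u_0,su_1,tu_1):st=0\}\cong G\times^T\{st=0\}.$$
This is a closed subscheme of $W$. The simple module with weights $-a,\dots,a$ has multiplicity $1+2a$ in $k[Z]$, by Frobenius reciprocity. The three columns are linearly independent covariants, so $Z\in\mathcal H^\circ$. Finally, $a_3\times a_1=-a_3$ and $a_1\times a_2=a_2$ on $Z$. Therefore $\Phi_{32}=-1$ and $\Phi_{23}=1$. ∎

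## References

[AB] V. Alexeev and M. Brion, *Moduli of affine schemes with reductive group action*, J. Algebraic Geom. 14 (2005), 83–117.

[Be] T. Becker, *An example of an $SL_2$-Hilbert scheme with multiplicities*, Transform. Groups 16 (2011); arXiv:1010.3622.

[Br] M. Brion, *Invariant Hilbert schemes*, Handbook of Moduli, Vol. I, 2013; arXiv:1102.0198.

[Fu] W. Fulton, *Young Tableaux*, Cambridge University Press, 1997.

[LT] C. Lehn and R. Terpereau, *Invariant deformation theory of affine schemes with reductive group action*, J. Pure Appl. Algebra 219 (2015); arXiv:1402.5385.

[Pr] C. Procesi, *Lie Groups: An Approach through Invariants and Representations*, Springer, 2007, Chapters 9 and 11.

[T1] R. Terpereau, *Schémas de Hilbert invariants et théorie classique des invariants*, thesis, Grenoble, 2012; arXiv:1211.1472.

[T2] R. Terpereau, *Invariant Hilbert schemes and desingularizations of quotients by classical groups*, Transform. Groups 19 (2014); arXiv:1301.4020.

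[W] H. Weyl, *The Classical Groups*, Princeton University Press, 1939.
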